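\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Trace}{\mathrm{Tr}\,}

\begin{document}
\title{Extensivity of Disordered Long-Range Interactions: Exact Conditions and Equality of Quenched and Annealed Free Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disorder can make a system with long-range forces extensive. For quantum particles with random many-body potentials, sufficient conditions for this were proposed in Ref.~\cite{shukla}, separately for annealed and quenched disorder. We prove that the two free energies have the same thermodynamic limit at every temperature, provided the mean potential is tempered and the mean size of each term tends to zero at large distance. For hard-core particles in $d$ dimensions with pair potentials $J_{ij}r^{-p}$, we obtain necessary and sufficient conditions for extensivity, for every law of $J$, at all temperatures above an explicit collapse temperature. The annealed and quenched conditions differ only when $J$ has infinite mean. For L\'evy couplings they are $p>2d$ and $p>3d$, respectively. Cauchy couplings never give an extensive system.
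\end{abstract}

\maketitle

\section{Introduction}

Thermodynamics requires the free energy to be proportional to the number of particles. For clean systems, Ruelle and Fisher derived this from two properties of the potential: its attraction must not cause collapse, and its repulsion must decay faster than $r^{-d}$ \cite{ruelle,fisher}.

Shukla \cite{shukla} asked how these conditions change when each set of particles interacts through its own independent random potential. That work gives sufficient conditions in terms of extremal diagonal elements of the potential, and evaluates them for Gaussian and power-law distributions. It does not show that the conditions are necessary, nor relate the values of the annealed and quenched free energies.

Most rigorous results on random long-range forces concern spins fixed on a lattice. Khanin and Sinai \cite{ks} proved that centered couplings decaying as $r^{-p}$ have a thermodynamic limit for $p>d/2$. This was extended in Refs.~\cite{eh,zeg,cgp}. Contucci and Starr \cite{cs} require only that the centered couplings at a site have summable moments of some order between 1 and 2. Sharp moment conditions for nearest-neighbor couplings are studied in Ref.~\cite{cwz}. In the continuum, the limit is known for polydisperse fluids \cite{bgw} and for Coulomb systems with random nuclei \cite{bl}, where the disorder is attached to single particles or sites.

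Mobile particles with random mutual couplings differ from all these systems, because they can choose their neighbors. The entropy of this choice is of order $N\log N$. The idea that such an entropy can make the annealed average exact appears in the physics of glasses, for spheres with random shifts \cite{mk} and for nearest-neighbor lattice models of distinguishable particles \cite{osm,zl}.

We prove this equality for continuum quantum systems with long-range interactions of all orders (Theorem~\ref{t1}). We then find the exact conditions for extensivity of the power-law example of Ref.~\cite{shukla}, with scalar couplings and a hard core (Theorem~\ref{t2}). They include couplings of infinite mean, for which the equality fails in an explicit window of exponents. To our knowledge both theorems are new.

Section II defines the model and Section III states the results. Section IV derives the bounds that prove Theorem~\ref{t1}. Section V applies them to distributions of finite variance, and Section VI treats general tails. The appendices contain the cell constructions and the proofs of non-extensivity for quenched disorder. Table~\ref{tab} lists the outcome for the standard distributions.

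\section{Many-body Hamiltonian}

The particles carry labels in $[N]=\{1,\dots,N\}$. Each has a position $x_i\in\mathbb R^d$ and an internal space $\mathbb C^s$; the scalar case is $s=1$. A configuration is \emph{admissible} if all distances $r_{ij}=|x_i-x_j|$ are at least $b$. Here $b\ge0$ is the diameter of a hard core, and $b=0$ means that there is none. For a set $A$ of labels in a cube $\Lambda$, let
\begin{equation}
H_{A,\Lambda}=\sum_{i\in A}\left(-\tfrac12\Delta_i+h_i\right)+U_A,\qquad
U_A=\sum_{S\subset A,\ |S|\ge2}V_S(x_S).
\end{equation}
The term $h_i$ is a fixed Hermitian matrix $h$ acting on particle $i$. The term $V_S(x_S)$ is a random Hermitian matrix acting on the internal spaces of $S$.

The $V_S$ are independent. Those with $|S|=k$ are copies of a measurable random function $V_k$, whose law is invariant under translations and under permutations of the particles. Each realization is bounded below on bounded sets of admissible configurations. We define $H_{A,\Lambda}$ as a form sum, with Dirichlet conditions at the walls and cores.

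Independent potentials make the particles distinguishable, so we use Boltzmann statistics:
\begin{equation}
Z(A,\Lambda)=\frac1{|A|!}\,\Trace e^{-\beta H_{A,\Lambda}} .
\end{equation}
Without the factorial even the ideal gas would not be extensive.

Write $\E$ for the disorder average, $\Lambda_\ell=(0,\ell)^d$, and $z(n,\ell)=\E Z([n],\Lambda_\ell)$. Put $Z_N=Z([N],\Lambda_{L_N})$, where $N/L_N^d\to\rho$. Up to the factor $-1/\beta$, the annealed, quenched and mean quenched free energies are
\[
\log\E Z_N,\qquad \log Z_N,\qquad \E\log Z_N .
\]
We call one of these \emph{extensive} if, divided by $N$, it converges to the same finite constant along every such sequence $L_N$. For $\log Z_N$ the convergence is to be almost sure.

The available densities are those below
\[
\rho_c=\sup\Big\{\rho:\ \liminf_{N} N^{-1}\log z\big(N,(N/\rho)^{1/d}\big)>-\infty\Big\}.
\]
We denote by $\rho_{cp}$ the close-packing density of the cores, which is infinite if $b=0$.

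\section{Extensivity of the free energy: conditions on the potentials}

\subsection{Earlier conditions}

Let $\Phi$ be the interaction between two groups of $N_1$ and $N_2$ particles at distance at least $R$. The Ruelle--Fisher conditions are stability, $U_{[N]}\ge-w_aN$, and tempering, $\Phi\le w_bN_1N_2R^{-d-\epsilon}$.

For quenched disorder, Ref.~\cite{shukla} imposes these bounds on $\E U_{\min}$ and $\E\Phi_{\max}$, where $U_{\min}$ and $\Phi_{\max}$ are the extremal diagonal elements. For annealed disorder it imposes them on $-\beta^{-1}\log\E e^{-\beta U_{\min}}$ and $-\beta^{-1}\log\E e^{-\beta\Phi_{\max}}$. These quantities are hard to evaluate, because the extremal configuration depends on the disorder. Our conditions involve only averages at fixed positions.

\subsection{Conditions on general disordered potentials}

\begin{itemize}
\item[(C1)] \emph{The mean potential is tempered.} There are $w_b,\epsilon,R_0,\xi_0>0$ such that $\E\Phi(x)\le w_bN_1N_2R^{-d-\epsilon}$, as a matrix inequality, for admissible $x$ with $R\ge R_0$ and $(N_1+N_2)R^{-d-\epsilon}\le\xi_0$.
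\item[(C2)] \emph{Each term decays.} For each $k$, $\E\|V_k(x)\|$ is locally bounded where all $r_{ij}>b$. On admissible configurations that split into two parts at distance at least $R_0$, it is bounded and tends to zero as $\operatorname{diam}x\to\infty$.
\item[(C3)] \emph{Annealed stability.} There is $w_a$ such that $\E\,\mathrm{tr}\,e^{-\beta U_{[N]}(x)}\le e^{\beta w_aN}$ for all $N$ and all admissible $x$. Here tr is the internal trace.
\end{itemize}
Condition (C2) asks for no rate of decay and no uniformity in $k$. In the scalar case, (C3) is ordinary stability of the clean effective potentials
\begin{equation}
\phi_k(x)=-\beta^{-1}\log\E e^{-\beta V_k(x)} .\label{eff}
\end{equation}

\begin{theorem}\label{t1}
Assume (C1) and (C2), and let $\beta>0$. Then $\rho_c>0$, and $\rho_c=\rho_{cp}$ if $\E V_k=0$ for all $k\ge3$. For $0<\rho<\rho_c$,
\begin{equation}
\lim_{N\to\infty}\frac1N\E\log Z_N=\lim_{N\to\infty}\frac1N\log\E Z_N=P(\beta,\rho)\in(-\infty,\infty].
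\end{equation}
If $P$ is finite, then $N^{-1}\log Z_N\to P$ in $L^1$. Condition (C3) implies that $P$ is finite.
\end{theorem}

\subsection{Conditions on power-law potentials}

Now take $s=1$, $b>0$, $p>0$ and only pair terms,
\begin{equation}
V_{ij}=J_{ij}\,r_{ij}^{-p}.\label{model}
\end{equation}
The $J_{ij}=J_{ji}$ are independent copies of a real random variable $J$ that is not almost surely zero. Let $J^\pm$ be its positive and negative parts, and put
\[
\psi(t)=\log\E e^{-tJ},\qquad \beta_*=b^p\sup\{t\ge0:\psi(t)<\infty\}.
\]
Thus $\beta_*=\infty$ if $J$ is Gaussian or bounded below.

We say that (MA) holds in each of the following three cases:
\begin{equation}
\begin{array}{ll}
p>d, & \E (J^+)^{d/p}<\infty;\\
p=d, & \E J=0\ \text{ and }\ \E|J|\log(1+|J|)<\infty;\\
d/2<p<d,\quad & \E J=0\ \text{ and }\ \E|J|^{d/p}<\infty.
\end{array}
\end{equation}
Condition (MQ) is the same, except that the first case is replaced by the stronger requirement
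\begin{equation}
p>d,\qquad \E (J^+)^{2d/(d+p)}<\infty .
\end{equation}
Neither condition holds when $p\le d/2$.

\begin{theorem}\label{t2}
Consider the model (\ref{model}) with $0<\rho<\rho_{cp}$.

(a) Let $\beta<\beta_*$. The annealed free energy is extensive if and only if (MA) holds. The quenched free energy is extensive if and only if (MQ) holds. The mean quenched free energy is extensive if and only if (MA) holds and $\E|J|<\infty$. Those that are extensive have the same limit.

(b) Let $\beta>\beta_*$. Then $\E Z_N=\infty$ for large $N$. If (MQ) holds, then $N^{-1}\log Z_N\to\infty$ almost surely.

(c) Suppose that $ct^{-\gamma}\le\Prob(J<-t)\le\Prob(|J|>t)\le Ct^{-\gamma}$ for large $t$, with $c>0$ and $0<\gamma<2$. Then the quenched free energy is not extensive for any $p$ or $\beta$.
\end{theorem}

\section{Bounds on the free energy with disorder}

We use the Peierls and Golden--Thompson inequalities \cite{ruelle,simon}. We also use the inequalities of McDiarmid, Hoeffding, Bernstein and Efron--Stein \cite{blm}.

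\subsection{Lower bound on the free energy}

The Dirichlet heat kernel is bounded by the free one. The Golden--Thompson inequality therefore gives
\begin{equation}
\E Z_N\le\frac{e^{\beta\|h\|N}}{N!\,(2\pi\beta)^{dN/2}}\int\E\,\mathrm{tr}\,e^{-\beta U_{[N]}(x)}dx
\le e^{CN}\sup_x\E\,\mathrm{tr}\,e^{-\beta U_{[N]}(x)},\label{GT}
\end{equation}
where $x$ ranges over admissible configurations in the box. Under (C3) this is at most $e^{C'N}$. Jensen's inequality, and Markov's inequality with the Borel--Cantelli lemma, give
\begin{equation}
\E\log Z_N\le\log\E Z_N,\qquad \log Z_N\le\log\E Z_N+2\log N,\label{qa}
\end{equation}
the second almost surely for all large $N$.

Let $P^+$ be the largest limit point of $n^{-1}\log z(n,\ell)$ as $n\to\infty$ and $n/\ell^d\to\rho$. Since $z$ increases with $\ell$, we have $P^+>-\infty$ for $\rho<\rho_c$. Our task is to bound $N^{-1}\E\log Z_N$ from below by $P^+-o(1)$.

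\subsection{Upper bound on the free energy}

\textbf{A trial state.} If $\rho<\rho_{cp}$, there is $r_0>0$ such that, for large $N$, the box contains $N$ balls of radius $r_0$ at mutual distances above $b+r_0$. Put one particle in each ball, in a fixed smooth state. The $N!$ labelings give orthonormal states whose energies have the same law. By Peierls' inequality,
\begin{equation}
\E Z_N\ge e^{-C\beta N}\,\E\exp\Big(-\beta\sum_S\widetilde V_S\Big),\label{trial}
\end{equation}
where $\widetilde V_S$ is the expectation value of $V_S$ in one such state. If $\E V_k=0$ for $k\ge3$, then (C1) and (C2) give $\sum_S\E\widetilde V_S\le CN$. Jensen's inequality then shows that $\rho_c=\rho_{cp}$.

\textbf{Division into cells.} We use cells of side $\ell$ holding about $n$ particles, and let $N\to\infty$ before $n\to\infty$. Constants $C,c>0$ do not depend on $n$ or $N$. Constants $C_n,c_n>0$ and the terms $o(N)$ may depend on $n$. The next two lemmas adapt Fisher's construction and are proved in Appendix A. The first does not use (C1) or (C2).

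\begin{lemma}\label{sizes}
Let $\rho<\rho_c$ and let $K<P^+$ be real. There are $\eta\in(0,1/4)$, a constant $C_1$, and a sequence of pairs $(n,\ell)$ with $n\to\infty$ and $n/\ell^d\to\rho$, with the following property. For each pair there is $M_0$ such that every large $N$ can be written as $n_1+\dots+n_m$, where
\[
1\le n_a\le C_1n,\qquad m\le(1-3\eta)N/n,
\]
the last $\lceil N/n^2\rceil$ parts equal $1$, and
\begin{equation}
\sum_a\log\E\min\{Z([n_a],\Lambda_\ell),M\}\ge KN\qquad(M\ge M_0).\label{K}
\end{equation}
\end{lemma}

\begin{lemma}\label{tiles}
Assume (C1), and fix $\eta\in(0,1)$ and $\bar\rho>0$. For large $\ell$ and then large $L$, the cube $\Lambda_L$ contains at least $(1-\eta)(L/\ell)^d$ translates of $\Lambda_\ell$, at mutual distances at least $c\ell$, with the following property. For any admissible configuration of $N$ particles in these cells, with at most $\bar\rho\ell^d$ in each, the sum of $\E V_S$ over the sets $S$ that meet more than one cell is at most $C\ell^{-\epsilon}N$.
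\end{lemma}

Take $m$ of these cells, $\Lambda^1,\dots,\Lambda^m$. There are enough when $n$ and $N$ are large. Let $\pi=(A_1,\dots,A_m)$ be an ordered partition of $[N]$ with $|A_a|=n_a$, and let $\Av_\pi$ be the uniform average over such partitions. Call $S$ \emph{crossing} if it lies in no single $A_a$. Let $\Gamma_\pi$ be the product of the Gibbs states of the $H_{A_a,\Lambda^a}$, and set
\[
W_\pi=\sum_{S\text{ crossing}}\Trace\Gamma_\pi V_S .
\]

The products of cell eigenfunctions, taken over all $\pi$, are orthonormal. By (C2) and independence they almost surely have finite energy. Apply Peierls' inequality to this family, and then Jensen's inequality for each $\pi$. There are $N!/\prod_an_a!$ partitions, so
\begin{equation}
Z_N\ge\Av_\pi\Big[e^{-\beta W_\pi}\prod_aZ(A_a,\Lambda^a)\Big].\label{basic}
\end{equation}
With one particle per cell and a fixed large $\ell$, this inequality and Lemma~\ref{tiles} give $\E\log Z_N\ge-CN$ at small density. Hence $\rho_c>0$.

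\textbf{Choice of labels.} A typical partition in (\ref{basic}) gives only the quenched free energy of a cell. To reach the annealed one, we select the groups one after another with a bias, as in Rosenbluth sampling \cite{rosen}.

For $|A|=n_a$, let $w_a(A)\in(0,M]$ be a weight that depends only on the $V_S$ with $S\subset A$. Assume that its mean $\omega_a\ge c_n$ does not depend on $A$, and that $M$ depends only on $n$. Let $\bar w_a(B)$ be the average of $w_a(A)$ over the $n_a$-subsets of $B$. Put
\begin{equation}
B_a=A_a\cup\dots\cup A_m,\qquad D_\pi=\prod_a\frac{w_a(A_a)}{\bar w_a(B_a)} .
\end{equation}
Choosing each $A_a\subset B_a$ in turn, with probability proportional to $w_a$, produces a partition with density $D_\pi$. Hence $\Av_\pi D_\pi=1$ for every realization of the disorder.

\begin{lemma}\label{conc}
Changing one potential $V_S$ changes each $\bar w_a(B_a)$ by at most $C_nN^{-|S|}$, and not at all if $|S|>C_1n$. The event
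\[
\mathcal G_N=\{\bar w_a(B_a)\ge\omega_a/2\ \text{ for all }a\text{ and all }\pi\}
\]
has probability at least $1-N2^Ne^{-c_nN^2}$.
\end{lemma}

\emph{Proof.} If $n_a=1$, the weight is a constant. Otherwise $|B_a|\ge N/n^2$. The fraction of $n_a$-subsets of $B_a$ that contain $S$ is at most $(n_a/|B_a|)^{|S|}$, which proves the first claim. The squares of these bounds sum to at most
\[
C_n\sum_{2\le k\le C_1n}N^kN^{-2k}\le C_n'N^{-2}.
\]
For a fixed set $B$, McDiarmid's inequality gives $\Prob(\bar w_a(B)<\omega_a/2)\le e^{-c_nN^2}$. There are at most $N2^N$ pairs $(a,B)$. $\square$

\subsection{Thermodynamic limit and extensivity}

We now prove Theorem~\ref{t1}. Fix $K<P^+$ and take the sizes of Lemma~\ref{sizes}. Define
\[
w_a(A)=\min\{M,\max\{Z(A,\Lambda^a),M^{-1}\}\},\qquad
Y_a=\Big(\log\frac1{MZ(A_a,\Lambda^a)}\Big)^+ .
\]
By (\ref{K}), each cell has room for its particles. One smooth trial state and (C2) then show that $(\log Z(A_a,\Lambda^a))^-$ is integrable. We can therefore choose $M\ge\max\{1,M_0\}$, independent of $N$, so that $\E Y_a\le1$ for all $a$. (Only three different sizes $n_a$ occur; see Appendix A.)

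Since $Z(A_a,\Lambda^a)\ge w_a(A_a)e^{-Y_a}$, Jensen's inequality with density $D_\pi$ turns (\ref{basic}) into
\begin{equation}
\log Z_N\ge\Av_\pi D_\pi\Big[\sum_a\log\bar w_a(B_a)-\sum_aY_a-\beta W_\pi\Big].\label{three}
\end{equation}
We estimate the disorder averages of the three terms.

\emph{First term.} On $\mathcal G_N$ the sum is at least $KN-m\log2$, by (\ref{K}). It is always at least $-m\log M$. By Lemma~\ref{conc}, its contribution is at least $KN-m\log2-o(N)$.

For the other two terms, fix $\pi$ and let $X=\prod_a\bar w_a(B_a)^{-1}$. There are at most $N$ factors, and $\bar w_a\ge1/M$. Lemma~\ref{conc} thus shows that
\begin{equation}
\text{changing $V_S$ changes $\log X$ by at most $C_nN^{1-|S|}$.}\label{sens}
\end{equation}

\emph{Second term.} Replace all $V_S$ with $S\subset A_a$ by independent copies, and call the new value $X'$. By (\ref{sens}), $2^{-1/2}\le X/X'\le2^{1/2}$ for large $N$. The product $X'\prod_{a'\ne a}w_{a'}(A_{a'})$ is independent of the pair $(w_a(A_a),Y_a)$. Comparing both $\E[D_\pi Y_a]$ and $\E D_\pi$ with the mean of this product gives
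\[
\E[D_\pi Y_a]\le2\,\E D_\pi\,\frac{\E[w_a(A_a)Y_a]}{\omega_a}\le2\,\E D_\pi .
\]
The last step uses $w_a(A_a)=1/M\le\omega_a$ wherever $Y_a>0$. The second term therefore costs at most $2m$.

\emph{Third term.} Let $S$ be crossing, with $|S|=k$. Neither $\Gamma_\pi$ nor any $w_a(A_a)$ depends on $V_S$. Let $D'_\pi$ be $D_\pi$ with $V_S$ replaced by an independent copy. The pair $(D'_\pi,\Gamma_\pi)$ has the law of $(D_\pi,\Gamma_\pi)$ and is independent of $V_S$. By (\ref{sens}), $|D_\pi-D'_\pi|\le C_nN^{1-k}D'_\pi$. Hence
\begin{equation}
\E[D_\pi\Trace\Gamma_\pi V_S]\le\E[D_\pi\Trace\Gamma_\pi(\E V_S)]+C_nN^{1-k}e_S\,\E D_\pi .\label{cross}
\end{equation}
Here $e_S$ is the supremum of $\E\|V_S(x)\|$ over admissible positions in the assigned cells. The error term is absent if $k>C_1n$.

By Lemma~\ref{tiles}, the main terms in (\ref{cross}) sum to at most $C\ell^{-\epsilon}N\,\E D_\pi$. To sum the errors, fix a distance $R$. Only $O(N)$ of the $k$-sets have all their cells within distance $R$ of one another, and $e_S$ is bounded on these. On the other sets, at most $N^k$ in number, (C2) makes $e_S$ uniformly small when $R$ is large. So $\sum_{|S|=k}N^{1-k}e_S=o(N)$ for each $k\ge2$, uniformly in $\pi$.

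Combining the three estimates,
\[
\liminf_NN^{-1}\E\log Z_N\ge K-\frac{2+\log2}{n}-C\ell^{-\epsilon}.
\]
Let $n\to\infty$ and then $K\uparrow P^+$. With (\ref{qa}), this shows that both limits exist and equal $P^+$. They are finite under (C3), by (\ref{GT}).

If $P^+<\infty$, put $\Xi=\log Z_N-\log\E Z_N$. Then $\E\Xi^+\le\E e^{\Xi}=1$, so $\E|\Xi|=2\E\Xi^+-\E\Xi=o(N)$. This completes the proof. $\square$

\section{Role of the type of disorder: finite variance}

\subsection{Potentials without a core}

For continuous pair potentials, (C3) is also necessary. The clean version of this criterion is due to Ruelle \cite{ruelle}. The statement does not itself require a finite variance.

\begin{corollary}
Let $s=1$ and $b=0$. Suppose there are only pair terms, with continuous realizations, and that (C1) and (C2) hold. At any density, the mean quenched free energy is extensive if and only if
\begin{equation}
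\sum_{i,j=1}^t\phi_2(y_i,y_j)\ge0\quad\text{for all $t$ and all }y_1,\dots,y_t .\label{pos}
\end{equation}
\end{corollary}

\emph{Proof.} Condition (\ref{pos}) gives $\sum_{i<j}\phi_2(x_i,x_j)\ge-N\phi_2(0,0)/2$, which is (C3).

Suppose that (\ref{pos}) fails for some $y_1,\dots,y_t$. Define $\phi^\delta_{ij}$ as in (\ref{eff}), with $V_2$ replaced by its maximum over the balls of radius $\delta$ about $y_i$ and $y_j$. By monotone convergence, $\sum_{i,j}\phi^\delta_{ij}<0$ for small $\delta$. Translate the balls into the box, and put $N/t+O(1)$ particles in a fixed smooth state in each. This single product state gives
\[
\log\E Z_N\ge cN^2-CN-\log N! .
\]
So $P=\infty$ in Theorem~\ref{t1}. $\square$

For example, let $V_{ij}=J_{ij}u(r_{ij})$ with $u(r)=e^{-r^2}$ and $J$ Gaussian of mean $\mu>0$ and variance $\sigma^2$. Then $\phi_2=u\,(\mu-\beta\sigma^2u/2)$, and the system is extensive exactly when
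\[
\beta\sigma^2\le2\mu .
\]
The quenched gas thus collapses below a sharp temperature, although its mean potential is purely repulsive. A criterion that does not involve the temperature cannot detect this.

\subsection{Gaussian many-body potentials}

Let $b>0$. For any admissible configuration in $\Lambda_{L_N}$, the number $\mathcal N_k(R)$ of $k$-sets of diameter at most $R$ satisfies
\begin{equation}
cNR^{d(k-1)}\le\mathcal N_k(R)\le CNR^{d(k-1)} .\label{count}
\end{equation}
The upper bound holds for all $R$, because of the core. The lower bound holds for $R_1\le R\le L_N$, with $R_1$ a large constant. To see it, cut the box into $O((L_N/R)^d)$ cubes of diameter at most $R$ and use convexity in the occupation numbers.

Take $V_S=J_S(\operatorname{diam}x_S)^{-p}$ for $|S|=k$, with standard Gaussian $J_S$. Conditions (C1) and (C2) hold for every $p>0$, and $\phi_k=-\frac\beta2(\operatorname{diam}x)^{-2p}$. By (\ref{count}), the sum $N^{-1}\sum_S(\operatorname{diam}x_S)^{-2p}$ is bounded if $2p>d(k-1)$ and diverges otherwise. Theorem~\ref{t1} and (\ref{trial}) show that, for $\rho<\rho_{cp}$, the mean quenched free energy is extensive exactly when
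\[
p>d(k-1)/2 .
\]

In this example (\ref{trial}) also gives $P\ge c\beta^2-C\beta$. A bound $\E\min_xU_{[N]}(x)\ge-w_aN$ would instead give $P\le C\beta$ for large $\beta$. So the quenched stability condition of Ref.~\cite{shukla}, read in the position basis, fails for all these extensive systems.

\section{Role of the type of disorder: general tails}

This section and Appendix B prove Theorem~\ref{t2}. Put $q=d/p$.

\subsection{Annealed case}

\textbf{An integral test.} Suppose that $\beta_*>0$, so that $\E J\in(-\infty,\infty]$. If $\E J\le0$, the convex function $\psi$ is nonnegative and nondecreasing. If $\E J>0$, it is negative and decreasing near $0$. We claim that
\begin{equation}
\text{(MA)}\iff\int_0^{t_0}|\psi(t)|\,t^{-1-q}dt<\infty\quad\text{for small }t_0>0 .\label{test}
\end{equation}
As $t\to0$, $|\psi(t)|$ is comparable to $|\E e^{-tJ}-1|$. There are three cases.
\begin{itemize}
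\item If $0<|\E J|<\infty$, then $|\psi(t)|\asymp t$. The integral is finite exactly when $q<1$.
\item If $\E J=\infty$, then $|\psi(t)|\asymp\E\min\{1,tJ^+\}$. By Fubini's theorem, the integral is finite exactly when $q<1$ and $\E(J^+)^q<\infty$.
\item If $\E J=0$, then $\psi(t)\asymp\E(e^{-tJ}-1+tJ)\asymp\E\min\{t|J|,t^2J^2\}$. For large $y$, the integral $\int_0^{t_0}\min\{ty,t^2y^2\}t^{-1-q}dt$ is of order $y$ if $q<1$, of order $y\log y$ if $q=1$, and of order $y^q$ if $1<q<2$. If $q\ge2$, it is infinite for every $y>0$.
\end{itemize}
This proves (\ref{test}). Substituting $t=\text{const}\cdot R^{-p}$ turns the measure $t^{-1-q}dt$ into a multiple of $R^{d-1}dR$.

By (\ref{count}), for a large constant $\vartheta$, the number of pairs with $R<r_{ij}\le\vartheta R$ is of order $NR^d$ whenever $R_1\le R\le L_N/\vartheta$. Summing over such shells, we get for nonincreasing $f\ge0$ on $[R_1,\infty)$
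\begin{equation}
c\int_{\vartheta R_1}^{L_N}f(R)R^{d-1}dR\le\frac1N\sum_{r_{ij}>R_1}f(r_{ij})\le Cf(R_1)+C\int_{R_1}^\infty f(R)R^{d-1}dR .\label{shell}
\end{equation}
We may enlarge $R_1$ as needed. There are $O(N)$ pairs closer than $R_1$.

Finally, (\ref{trial}) and (\ref{GT}) now read
\begin{equation}
-CN+\sum_{i<j}\psi(\beta t_{ij})\le\log\E Z_N\le CN+\sup_x\sum_{i<j}\psi(\beta r_{ij}^{-p}).\label{two}
\end{equation}
Here $t_{ij}$ is the trial average of $r_{ij}^{-p}$, which is comparable to its value at the centers of the two balls.

\textbf{Necessity.} Let $\beta<\beta_*$ and suppose that (MA) fails. By (\ref{test})--(\ref{two}), $N^{-1}\log\E Z_N$ tends to $+\infty$ if $\E J\le0$, and to $-\infty$ if $\E J>0$.

Now let $\beta>\beta_*$. Place $N-2$ trial balls in a slightly smaller cube. Take the last two small and at distance just above $b$. Then $\psi(\beta t_{ij})=\infty$ for this pair, so $\E Z_N=\infty$.

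\textbf{Sufficiency.} Assume (MA). If $\beta<\beta_*$, then (\ref{test})--(\ref{two}) give $P^+<\infty$. For $p\le d$ the couplings are centered, and Theorem~\ref{t1} gives both $\rho_c=\rho_{cp}$ and the limit.

For $p>d$, put $g(t)=-\log\E e^{-tJ^+}$. This function is nondecreasing, and it is at most $C\,\E\min\{1,tJ^+\}$ for bounded $t$. Hence $\int_1^\infty g(\beta R^{-p})R^{d-1}dR<\infty$. Since $\psi\ge-g$, (\ref{two}) gives $\rho_c=\rho_{cp}$ for every $\beta$.

Take the sizes of Lemma~\ref{sizes}, and choose $\kappa>0$ with $(1+\kappa)^{-d}>1-\eta/2$. We now use the periodic cells $\Lambda_\ell+(1+\kappa)\ell k$, where $k$ runs over the largest cube $\mathcal C\subset\mathbb Z^d$ for which they fit in the box. For large $n$ and $N$,
\[
m+2\eta N/n\le|\mathcal C|\le2N/n .
\]
Distinct cells are at distance at least $\kappa\ell|k-k'|$, where $|\cdot|$ on $\mathbb Z^d$ is the maximum norm. Every realization of (\ref{model}) is bounded, so (\ref{basic}) holds for each placement of the groups in distinct cells. If $k(i)$ is the cell of particle $i$, then
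\begin{equation}
W_\pi\le(\kappa\ell)^{-p}\sum_{\{i,j\}\text{ crossing}}J_{ij}^+\,|k(i)-k(j)|^{-p}.\label{Wplus}
\end{equation}
The right side is independent of the cell partition functions. Averaging (\ref{basic}) gives
\[
\log\E Z_N\ge KN-m(C_1n)^2\sum_{k\ne0}g\big(\beta(\kappa\ell|k|)^{-p}\big)
\ge KN-CN\int_{\kappa\ell/2}^\infty g(\beta R^{-p})R^{d-1}dR .
\]
Letting $N\to\infty$, $n\to\infty$ and $K\uparrow P^+$ proves convergence to $P^+$.

\subsection{Quenched case}

Assume (MQ), and let $\beta>0$ be arbitrary. We show that
\begin{equation}
\liminf_NN^{-1}\log Z_N\ge P^+\quad\text{almost surely}.\label{as}
\end{equation}
Together with (\ref{qa}), this proves that (MQ) is sufficient in part (a). It also completes part (b), where $P^+=\infty$.

The cell partition functions do not depend on the position of the cell. We may therefore average (\ref{basic}) over a uniformly random placement of the groups in distinct cells; call this average $\Av_k$. Apply Lemma~\ref{conc} with $w_a(A)=\min\{Z(A,\Lambda_\ell),M\}$. Almost surely $\mathcal G_N$ holds for all large $N$, and then
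\[
\Av_\pi\prod_aw_a(A_a)=\Av_\pi D_\pi\prod_a\bar w_a(B_a)\ge2^{-m}e^{KN}.
\]
Consequently
\begin{equation}
\log Z_N\ge KN-m\log2+\min_\pi\log\Av_ke^{-\beta W_\pi}.\label{red}
\end{equation}
We bound the last term for all partitions at once.

\textbf{Case $p>d$.} Put $r=2d/(d+p)$, so that $q<r<1$ and $2/r=1+1/q$. Fix $\varepsilon>0$ and $\zeta\in(1/r,1/q)$, and define
\[
\Theta=\varepsilon\ell^{d+p},\qquad\chi(y)=\min\{y,y^q\},\qquad\mu_n=\E\chi(J^+/\Theta).
\]
The ratio $\chi(y)/y^r$ is at most 1 and tends to 0 as $y\to0$. By dominated convergence, $\mu_n=o(\Theta^{-r})=o(n^{-2})$ as $n\to\infty$.

For fixed $n$, the following statements hold almost surely for all large $N$.
\begin{itemize}
\item[(i)] For every $i$, $\sum_j\chi(J_{ij}^+/\Theta)\mathbf 1_{\{J_{ij}\le N^\zeta\}}\le(\mu_n+n^{-3})N$. The summands are at most $C_nN^{\zeta q}$ and have mean at most $\mu_n$. Bernstein's inequality bounds the probability of failure by $N\exp(-c_nN^{1-\zeta q})$.
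\item[(ii)] Every $i$ has fewer than $l_0$ partners $j$ with $J_{ij}>N^\zeta$. The probability of failure is at most $N(CN^{1-\zeta r})^{l_0}$, which is summable for a large constant $l_0$.
\item[(iii)] $\sum_{i<j}J_{ij}^+=o(N^{1+1/q})$. This is the Marcinkiewicz--Zygmund law: a sum of $t$ independent copies of a variable with finite $r$th moment, $r<1$, is $o(t^{1/r})$ almost surely.
\end{itemize}

Place the groups one at a time, each uniformly among the free cells. At least $2\eta N/n$ cells are always free. Placing a group $A$ in cell $k$ adds to the sum in (\ref{Wplus}) the amount
\[
e_A(k)=\sum_{i\in A}\ \sum_{j\text{ already placed}}J_{ij}^+|k-k(j)|^{-p}.
\]
For $y_j,y\ge0$ we have $\mathbf 1_{\{\sum y_j>1\}}\le\sum\min\{1,y_j\}$ and $\sum_{k\ne0}\min\{1,y|k|^{-p}\}\le C\chi(y)$. Therefore
\begin{equation}
\#\{k\text{ free}:e_A(k)>t\}\le C\sum_{i\in A}\sum_{j\ne i}\chi(J_{ij}^+/t).\label{weak}
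\end{equation}

Let $\Sigma_A=\sum_{i\in A}\sum_{j\ne i}J_{ij}^+$. Take $t=t_A=\Theta+\lambda_nN^{-1/q}\Sigma_A$, with $\lambda_n$ to be chosen. By (i) and (ii), the right side of (\ref{weak}) is at most
\[
Cn\big(\mu_n+n^{-3}+l_0\lambda_n^{-q}\big)N .
\]
This is below $\eta N/n$ once $n$, and then $\lambda_n$, are large.

So at each step, whatever happened before, at least half the free cells have $e_A(k)\le t_A$. With probability at least $2^{-m}$ every group lands in such a cell. In that event, by (iii),
\[
W_\pi\le(\kappa\ell)^{-p}\Big(m\Theta+2\lambda_nN^{-1/q}\sum_{i<j}J_{ij}^+\Big)\le C\varepsilon N+o(N),
\]
where $C$ does not depend on $\varepsilon$. Insert this in (\ref{red}). Letting $N\to\infty$, $n\to\infty$, $\varepsilon\to0$ and $K\uparrow P^+$ gives (\ref{as}).

\textbf{Case $d/2<p\le d$.} By Jensen's inequality it suffices to show that $\Av_kW_\pi=o(N)$ uniformly in $\pi$. Let $\nu_i$ be the distribution of particle $i$ in the state $\Gamma_\pi$, relative to its cell. It does not depend on the placement. Thus
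\begin{align*}
\Av_kW_\pi&=\sum_{i<j\text{ crossing}}J_{ij}\iint F(x-y)\,\nu_i(dx)\nu_j(dy),\\
F(x)&=\frac1{|\mathcal C|(|\mathcal C|-1)}\sum_{k\ne k'}\big|(1+\kappa)\ell(k-k')+x\big|^{-p},
\end{align*}
with the Euclidean norm in the second line.

Put $u_N=N^{-1/q}$ if $p<d$, and $u_N=N^{-1}\log N$ if $p=d$. On the cube $|x|_\infty\le(1+\kappa/2)\ell$, the function $F$ and its derivatives up to order $2d$ are bounded by $C_nu_N$. Multiply $F$ by a smooth cutoff supported in this cube and equal to 1 on $[-\ell,\ell]^d$. Taking the Fourier transform gives
\[
F(x)=\int\widehat F(\xi)e^{i\xi\cdot x}d\xi\quad(|x|_\infty\le\ell),\qquad\int|\widehat F|\le C_nu_N .
\]

Define
\[
\|J\|_*=\max_{s,s'\in\{\pm1\}^N}\Big|\sum_{i<j}J_{ij}s_is'_j\Big| .
\]
Allowing complex $s_i,s'_j$ of modulus at most 1 costs a factor 4. Restricting to crossing pairs costs a factor 2. Indeed, the non-crossing part is obtained by multiplying $s_i$ and $s'_i$ by a random sign attached to the group of $i$, and averaging. Hence
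\begin{equation}
|\Av_kW_\pi|\le C_nu_N\|J\|_* .
\end{equation}

It remains to show that $u_N\|J\|_*=o(N)$ almost surely. Split each $J_{ij}$ according to whether $|J_{ij}|\le T$, and center both parts. This is possible because $\E J=0$.

If $1<q<2$, take $T=\tau N^{1/q}$. By the strong law of large numbers, $\sum_{i<j}|J_{ij}|^q\mathbf 1_{\{|J_{ij}|>T\}}=o(N^2)$, and the same holds for its mean. The large part therefore contributes $T^{1-q}o(N^2)=o(N^{1+1/q})$. For the bounded part and fixed $s,s'$, Bernstein's inequality bounds the probability of exceeding $\varepsilon N^{1+1/q}$ by
\[
2\exp\left(-\frac{\varepsilon^2N}{2\tau^{2-q}\E|J|^q+4\tau\varepsilon/3}\right).
\]
For small $\tau$ this is at most $2e^{-2N}$. It remains summable after a union bound over the $4^N$ choices of signs.

If $q=1$, take $T=N^{1/4}$. In the same way, the moment $\E|J|\log(1+|J|)$ makes the large part $o(N^2/\log N)$. Hoeffding's inequality and the union bound make the bounded part $O(N^{7/4})$.

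This proves (\ref{as}). The remaining assertions of Theorem~\ref{t2} are proved in Appendix B.

\begin{table}[ht]
\caption{\label{tab}Exponents $p$ for which the model (\ref{model}) is extensive, by Theorem~\ref{t2}. Each entry is necessary and sufficient, at every temperature and every density below close packing. The Pareto law of index $\gamma$ has $\Prob(J>t)=t^{-\gamma}$ for $t\ge1$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Law of $J$ & Annealed & Quenched\\
\hline
Gaussian, nonzero mean & $p>d$ & $p>d$\\
Gaussian, zero mean & $p>d/2$ & $p>d/2$\\
L\'evy (index $1/2$), any location & $p>2d$ & $p>3d$\\
Pareto, $\gamma<1$ & $p>d/\gamma$ & $p>d(2/\gamma-1)$\\
Pareto, $\gamma\ge1$ & $p>d$ & $p>d$\\
Pareto minus its mean, $1<\gamma\le2$ & $p>d/\gamma$ & $p>d/\gamma$\\
Cauchy or symmetric stable of index $<2$, any location & never & never\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

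Mobile particles anneal their random interactions by exchanging places. Under (C1) and (C2), the quenched free energy therefore has the same limit as the annealed one. For scalar potentials, stability of the clean potentials (\ref{eff}) makes this limit finite.

For power-law pair forces above the collapse temperature, disorder enlarges the range of extensive exponents only when the couplings are centered, and only within $p>d/2$. Heavy repulsive tails shrink the range. They also separate the two averages: in a quenched sample the largest coupling is felt across the whole box, whereas the annealed average suppresses it.

Several entries of Table~\ref{tab} differ from the verdicts in Table I of Ref.~\cite{shukla}. Those treat the extremal diagonal element as a sum of independent terms, and in some cases restrict the support of the law. We make neither assumption.

Our results concern distinguishable particles in cubes. For the model (\ref{model}) we have not treated the borderline $\beta=\beta_*$. For $\beta>\beta_*$, we have proved quenched non-extensivity only under (MQ) or the hypothesis of part (c).

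\appendix

\section{Derivation of Lemmas \ref{sizes} and \ref{tiles}}

\textbf{Lemma \ref{sizes}.} Choose $K'\in(K,P^+)$ and $\rho'\in(\rho,\rho_c)$. There is a sequence $(n,\ell)$ with $n/\ell^d\to\rho$ and $z(n,\ell)>e^{K'n}$. Put $n'=\lfloor\rho'\ell^d\rfloor$. By the definition of $\rho_c$ and monotonicity in $\ell$, we have $z(n',\ell)>e^{-C_0n'}$ for large $\ell$, with $C_0$ fixed. Also $z(1,\ell)>1$ for large $\ell$. By monotone convergence, these three strict inequalities survive truncation of $Z$ at a large level $M_0$.

Choose $\lambda\in(0,1)$ with $(1-\lambda)K'-\lambda C_0>K$, and put $4\eta=\lambda(1-\rho/\rho')$. Take $\lfloor(1-\lambda-n^{-2})N/n\rfloor$ parts of size $n$, then $\lfloor\lambda N/n'\rfloor$ parts of size $n'$, and fill up with parts of size 1. There are at least $N/n^2$ of the last kind, and
\[
m\le\frac Nn\Big(1-\lambda+\lambda\frac n{n'}+\frac1n\Big)+n+n' .
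\]
The bracket tends to $1-4\eta$. The left side of (\ref{K}) is at least $[(1-\lambda-n^{-2})K'-\lambda C_0]N-C_n$. Both required bounds follow for large $n$ and then large $N$. $\square$

\textbf{Lemma \ref{tiles}.} Fix $\theta\in(d/(d+\epsilon),1)$. Lay intervals of length $\ell$ along a line. After the $i$th interval leave a gap $\kappa\ell2^{\theta j}$, where $2^j$ is the largest power of 2 dividing $i$. The first $t$ intervals and their gaps have total length at most
\[
t\ell\Big(1+\frac\kappa{1-2^{\theta-1}}\Big).
\]
The cells are products of $d$ such intervals. A small $\kappa$ gives the required number of cells.

Group the intervals into consecutive runs of $2^j$, and call a product of runs a block of level $j$. Distinct blocks of level $j$ are at distance at least $R_j'=\kappa\ell2^{\theta j}$. A block of level $j+1$ holds $N'\le\bar\rho\ell^d2^{(j+1)d}$ particles, so
\[
N'(R_j')^{-d-\epsilon}\le C\ell^{-\epsilon}2^{-j(\theta(d+\epsilon)-d)} .
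\]
For large $\ell$, (C1) therefore applies at every level.

Assemble the block by adding its $2^d$ sub-blocks one at a time. The mean interaction between them is at most $w_bN'^2(R_j')^{-d-\epsilon}$. Each set that meets more than one cell is counted exactly once, in the smallest block that contains it. Summing over the blocks of each level and then over $j$ gives $C\ell^{-\epsilon}N$. $\square$

\section{Failure of extensivity for quenched disorder}

In the first three steps $\beta<\beta_*$.

\textbf{1. Too much repulsion.} If $\E J>0$ and (MA) fails, then $N^{-1}\log Z_N\to-\infty$ almost surely, by Section VI\,A and (\ref{qa}).

Let $Z_N^-$ be the partition function with couplings $-J_{ij}^-$. No distance in the box exceeds $\sqrt d\,L_N$, so
\begin{equation}
\log Z_N\le\log Z_N^--cN^{-p/d}\max_{i<j}J_{ij}^+ .\label{big}
\end{equation}
Suppose that $p>d$ and (MQ) fails. The couplings $-J^-$ satisfy (MA) and have the same $\beta_*$. Hence $\log Z_N^-\le CN$ for all large $N$, almost surely. The failure of (MQ) means that
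\[
\sum_NN\,\Prob(J>KN^{1+p/d})=\infty\quad\text{for every }K>0 .
\]
By the second Borel--Cantelli lemma, $\max_{i<N}J_{iN}>KN^{1+p/d}$ for infinitely many $N$. So $\liminf N^{-1}\log Z_N=-\infty$ almost surely.

\textbf{2. Too much attraction.} The remaining way for (MQ) to fail is that $p\le d$, $\E J\le0$ and (MA) fails. We show that for every $K$,
\begin{equation}
\Prob(\log Z_N\ge KN)\ge1/14\quad\text{for all large }N .\label{pp}
\end{equation}
This excludes a finite limit.

For $M>0$, let $a_M=\E[J\mid J>M]$, with $a_M=M$ if $\Prob(J>M)=0$. Define $\widehat J=J$ when $J\le M$, and $\widehat J=a_M$ otherwise. Then $\E\widehat J=\E J$. The corresponding function $\widehat\psi$ is nonnegative and tends to $\psi$ pointwise as $M\to\infty$.

Regard $f=\log Z_N$ as a function of the couplings. Theorem~\ref{t1} applies to $\widehat J$. By (\ref{shell}) and (\ref{two}),
\[
\lim_NN^{-1}\E f(\widehat J)\ge-C+c\int_{\vartheta R_1}^\infty\widehat\psi(cR^{-p})R^{d-1}dR,
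\]
with constants independent of $M$. By (\ref{test}) and Fatou's lemma, we can fix $M$ so that the limit exceeds $K+2$.

The function $f$ is convex. Its derivatives at $\widehat J$ are $-v_{ij}$, where $v_{ij}$ is the thermal average of $\beta r_{ij}^{-p}$. The hard core gives
\[
0\le v_{ij}\le\beta b^{-p},\qquad\sum_{i<j}v_{ij}^2\le\beta^2\sup_x\sum_{i<j}r_{ij}^{-2p}\le CN^{2-c}.
\]
By convexity, resampling $\widehat J_{ij}$ lowers $f$ by at most $v_{ij}(a_M+J_{ij}^-)$. Since $J^-$ has an exponential moment, the Efron--Stein inequality gives
\[
\operatorname{Var}f(\widehat J)\le CN^{2-c}\,\E\big(a_M+\max_{i<j}J_{ij}^-\big)^2=O(N^{2-c}\log^2N).
\]
Thus $f(\widehat J)\ge(K+1)N$ with probability tending to 1.

Convexity also gives
\[
f(J)\ge f(\widehat J)-\sum_{J_{ij}>M}v_{ij}(J_{ij}-a_M).
\]
Feige's inequality \cite{feige} states that a sum of independent nonnegative variables, each of mean at most 1, is less than its mean plus 1 with probability at least $1/13$. Given the array $\widehat J$, the variables $v_{ij}J_{ij}$ in the last sum are independent and nonnegative, with means at most $\beta b^{-p}a_M$. So $f(J)\ge f(\widehat J)-\beta b^{-p}a_M$ with conditional probability at least $1/13$. This proves (\ref{pp}).

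\textbf{3. The mean quenched free energy.} If $\E J^+=\infty$, then $\E\log Z_N=-\infty$ by (\ref{big}). Suppose that $\E|J|<\infty$. If $p>d$ or $\E J\le0$, then Theorem~\ref{t1} applies, and the limit is the annealed one. Otherwise (MA) fails and the limit is $-\infty$, by (\ref{qa}). This completes part (a).

\textbf{4. Power-law attractive tails.} Assume the hypothesis of part (c), and suppose that the quenched free energy is extensive. Put $T=N^{2/\gamma}$. Choose a pair $\{i,j\}$ uniformly, independently of the couplings. Form a new array $J'$ by redrawing $J_{ij}$ from its law conditioned on $J<-T$.

The law of $J'$ has density $Y/\E Y$ with respect to that of $J$, where $Y$ counts the couplings below $-T$. The variable $Y$ is binomial with $\E Y\ge c$, so this density is bounded in $L^2$. By the Cauchy--Schwarz inequality, events of vanishing probability for $J$ also have vanishing probability for $J'$. Write $L=L_N$ and $L'=L+6b$. It follows that
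\begin{equation}
N^{-1}\big[\log Z([N],\Lambda_{L'};J')-\log Z([N],\Lambda_L;J)\big]\to0\quad\text{in probability}.\label{contig}
\end{equation}

Let $\Sigma$ be the sum of the absolute values of all original couplings that involve $i$ or $j$. Let $Z^\circ=Z([N]\setminus\{i,j\},\Lambda_L)$. Removing the couplings and core constraints of $i$ and $j$ gives
\[
Z([N],\Lambda_L;J)\le e^{C\Sigma}\frac{z(1,L)^2}{N(N-1)}Z^\circ\le Ce^{C\Sigma}Z^\circ .
\]
In the larger box, put $i$ and $j$ in fixed smooth states in two balls of radius $b/2$. Take their centers $3b$ apart and at least $2b$ from $\Lambda_L$. Peierls' inequality gives
\[
Z([N],\Lambda_{L'};J')\ge N^{-2}e^{cT-C\Sigma-C}Z^\circ .
\]

Choose $\gamma'$ with $\gamma/2<\gamma'<\min\{\gamma,1\}$. Then $\E\Sigma^{\gamma'}\le CN=o(T^{\gamma'})$, so $\Sigma/T\to0$ in probability. Since $T/N\to\infty$, the last two bounds contradict (\ref{contig}). This proves part (c). $\square$

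\end{document}
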